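\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\title{Sharp decay and tails for the one--dimensional wave equation with a polynomially decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation on the line with a real potential $V$ such that $\int_x^{x+1}|V|=O(|x|^{-\alpha})$. For every $\alpha>2$ we prove pointwise $t^{-\alpha}$ decay on the continuous spectrum, with optimal weights and with no assumption on the smoothness or the asymptotic form of $V$. A zero energy resonance is allowed and costs two powers of $t$. For nonresonant short range potentials of constant sign near each end, the condition on $V$ is also necessary. We find the leading term of the solution and extend the nonresonant results to all integer angular momenta. This proves the tails predicted by Ching, Leung, Suen and Young for inverse power perturbations of a centrifugal barrier, including the anomalous ones.
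\end{abstract}

\maketitle

\section{Introduction}

A polynomially decaying potential reflects waves from arbitrarily large distances, so that solutions of
\begin{equation}\label{eq_wave}
\psi_{tt}-\psi_{xx}+V(x)\psi=0
\end{equation}
develop a tail at late times. Ching, Leung, Suen and Young \cite{CLSY} predicted that $V\sim c|x|^{-\alpha}$ with $\alpha>2$ produces the tail $t^{-\alpha}$. In the presence of a barrier $\ell(\ell+1)x^{-2}$ they predicted $t^{-2\ell-\alpha}$, apart from certain odd integers $\alpha$. See also \cite{Hod,BCR}.

Donninger and Schlag \cite{DS} proved the bound $t^{-\alpha}$ for $2<\alpha\le4$, with spatial weights of order $\alpha+1$. They assume that $V$ is $C^{\lceil\alpha\rceil+1}$, that it equals $c_\pm|x|^{-\alpha}$ up to a symbol of lower order, and that there are neither bound states nor a zero energy resonance. Under the same spectral assumptions, Costin and Huang \cite{CH} found the leading term for $m+2$ times differentiable potentials equal to $c_\pm x^{-m}$ near infinity, $m\ge3$ an integer, with weights of order $m+2$. They also discuss finite sums of real powers and remainders $O(|x|^{-m-\delta})$ with $\delta>3$. In three dimensions, sharp decay is known under a size condition alone if the potential is small \cite{ST,Szpak}. Large perturbations with symbol bounds are treated in \cite{MW,Looi}. Luk and Oh \cite{LO} determine tails in all odd dimensions $d\ge3$ for coefficients with expansions at infinity, including anomalous rates on higher dimensional black holes.

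The purpose of this paper is to show that on the line the $t^{-\alpha}$ law depends only on the size of $V$, for all $\alpha>2$, and to prove the predictions for $\ell>0$.

\subsection{The main theorem}
Let $V\in L^1(\R)$ be real and let $A=-\partial_x^2+V$ be the self--adjoint operator with form domain $H^1(\R)$. Its spectrum in $(0,\infty)$ is purely absolutely continuous \cite{Teschl}. We set
\[
P=1_{(0,\infty)}(A),\qquad \cS(t)=\frac{\sin(t\sqrt A)}{\sqrt A}P,\qquad \cC(t)=\cos(t\sqrt A)P,
\]
and write $\cS(t,x,y)$ for the kernel of $\cS(t)$, taken right continuous in $t$. If $\jp{x}V\in L^1$, there are unique solutions $u_\pm$ of $u''=Vu$ with $u_\pm(\pm\infty)=1$. Put $W=u_-'u_+-u_-u_+'$. Zero is a \emph{resonance} if $W=0$. In that case $u$ denotes a bounded real solution with $u(\infty)^2+u(-\infty)^2=1$. All estimates below are for $t\ge0$ and $f\in C_c^\infty(\R)$, and they extend by density.

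\begin{theorem}\label{thm_main}
Let $\alpha>2$ and suppose that
\begin{equation}\label{eq_hyp}
\int_x^{x+1}|V(y)|\,dy\lesssim\jp{x}^{-\alpha},\qquad x\in\R.
\end{equation}
\begin{enumerate}
\item[(i)] If zero is not a resonance, then
\begin{align*}
\|\jp{\cdot}^{-\alpha}\cS(t)f\|_{L^\infty}&\lesssim\jp{t}^{-\alpha}\|\jp{\cdot}^{\alpha}f\|_{L^1},\\
\|\jp{\cdot}^{-\alpha}\cC(t)f\|_{L^\infty}&\lesssim\jp{t}^{-\alpha}\big(\|\jp{\cdot}^{\alpha}f\|_{L^1}+\|\jp{\cdot}^{\alpha}f'\|_{L^1}\big).
\end{align*}
\item[(ii)] If zero is a resonance, then
\begin{align*}
\Big\|\jp{\cdot}^{2-\alpha}\Big(\cS(t)f-u\int uf\Big)\Big\|_{L^\infty}&\lesssim\jp{t}^{2-\alpha}\|\jp{\cdot}^{\alpha-2}f\|_{L^1},\\
\|\jp{\cdot}^{1-\alpha}\cC(t)f\|_{L^\infty}&\lesssim\jp{t}^{1-\alpha}\big(\|\jp{\cdot}^{\alpha-1}f\|_{L^1}+\|\jp{\cdot}^{\alpha-1}f'\|_{L^1}\big).
\end{align*}
\item[(iii)] Suppose in addition that $\int_x^{x+1}|V(\pm y)-c_\pm y^{-\alpha}|\,dy=o(x^{-\alpha})$ as $x\to\infty$. Then, as $t\to\infty$ and locally uniformly in $x,y$, we have in case {\rm(i)}
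\[
\cS(t,x,y)=-\frac{2^{\alpha-1}}{W^2}\big[c_+u_-(x)u_-(y)+c_-u_+(x)u_+(y)\big]t^{-\alpha}+o(t^{-\alpha}),
\]
and in case {\rm(ii)}
\[
\cS(t,x,y)=u(x)u(y)\Big[1-\frac{2^{\alpha-1}\big(c_+u(\infty)^2+c_-u(-\infty)^2\big)}{(\alpha-1)(\alpha-2)}\,t^{2-\alpha}\Big]+o(t^{2-\alpha}).
\]
\end{enumerate}
\end{theorem}

Part (iii) shows that the rates for $\cS(t)$ are attained. There is also a converse.

\begin{theorem}\label{thm_conv}
Let $\alpha>2$ and $\jp{x}V\in L^1$. Suppose that zero is not a resonance and that $V$ has constant sign near $+\infty$ and near $-\infty$. If $\cS(t)f(x)=O(t^{-\alpha})$ for each $f\in C_c^\infty$ and each $x$, then \eqref{eq_hyp} holds.
\end{theorem}

\begin{remark}
The weights cannot be lowered. By Duhamel's formula, $\cS(t,x,y)-\frac12 1_{|x-y|\le t}$ is continuous in $(x,y)$. Hence the kernel jumps by $\frac12$ at $(0,t)$ and at $(t,0)$, and a bound with rate $t^{-\gamma}$ needs weights of order at least $\gamma$ on both sides. For the cosine, apply $\cC(t)f=\frac12[f(\cdot+t)+f(\cdot-t)]+O_t(\|f\|_{L^1})$ to narrow bumps.
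\end{remark}

\begin{remark}
The range $\alpha>2$ cannot be enlarged. Let $-\frac12<\nu<0$, let $V=\nu(\nu+1)x^{-2}$ for $|x|\ge1$, and let $V$ be a large positive constant for $|x|<1$. There are no eigenvalues and no bounded zero energy solutions. The asymptotics of the Hankel functions show that the imaginary part of the Green's function at energy $\lambda^2$ is comparable to $\lambda^{2\nu+1}$ as $\lambda\to0+$, for $x,y$ near $0$. Decay like $t^{-\alpha}$ with $1<\alpha\le2$ would make it $O(\lambda^{\alpha-1}|\log\lambda|)$, which is false if $2\nu+2<\alpha$. For $\alpha\le1$, \eqref{eq_hyp} admits the von Neumann--Wigner potential, which has a positive eigenvalue.
\end{remark}

\subsection{Angular momentum and Price's Law}
Let $\ell_\pm\ge0$ be integers and assume that $V\in L^1(\R)$ satisfies
\begin{equation}\label{eq_type}
\int_{\pm x>1}|x|\,\big|V(x)-\ell_\pm(\ell_\pm+1)x^{-2}\big|\,dx<\infty .
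\end{equation}
Now $u_\pm$ denotes the solution of $u''=Vu$ with $u_\pm\sim(2\ell_\pm-1)!!\,|x|^{-\ell_\pm}$ at $\pm\infty$, where $(-1)!!=1$, and $W$ is defined as before. For large $x$ we remove the barrier by Darboux transformations:
\begin{equation}\label{eq_darboux}
V_{\ell_+}=V,\qquad V_{j-1}=V_j-2(\log u_j)'',\qquad j=\ell_+,\dots,1.
\end{equation}
Here $u_j\sim(2j-1)!!\,x^{-j}$ solves $u_j''=V_ju_j$; Lemma~\ref{lem_darboux} shows that this makes sense. We call $Q_+=V_0$ the \emph{reduced potential}. Starting from $V(-x)$ gives $Q_-$. If $\ell_\pm=0$, then $Q_\pm(x)=V(\pm x)$.

A \emph{weight of order} $\gamma>1$ is an even, positive, continuous function $w$ with $w(ct)/w(t)\to c^{-\gamma}$ as $t\to\infty$, for each $c>0$. We write $w_j(t)=\jp{t}^jw(t)$.

\begin{theorem}\label{thm_gen}
Assume \eqref{eq_type} and $W\ne0$. Let $k\in\{0,1\}$ and let $w$ be a weight of order $\beta$ with $\int_0^\infty t^{2\ell_\pm+1}w(t)\,dt<\infty$. Suppose that for large $x$ the following weak derivatives exist and satisfy
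\begin{equation}\label{eq_Qhyp}
\int_x^{x+1}|Q_\pm^{(j)}|\,dy\lesssim x^{2\ell_\pm-j}w(x),\qquad 0\le j\le2\ell_\pm+k.
\end{equation}
Then
\[
\|w\,\cS(t)f\|_{L^\infty}\lesssim w(t)\|f/w\|_{L^1},\qquad
\|w_{-k}\,\cC(t)f\|_{L^\infty}\lesssim w_{-k}(t)\big(\|f/w_{-k}\|_{L^1}+\|f'/w_{-k}\|_{L^1}\big).
\]
If moreover
\begin{equation}\label{eq_Qasym}
\int_x^{x+1}\big|Q_\pm^{(2\ell_\pm+k)}-(-\beta)^kc_\pm w_{-k}\big|\,dy=o(w_{-k}(x)),
\end{equation}
then $\cS(t,x,y)/w(t)$ converges locally uniformly, as $t\to\infty$, to
\[
\Psi(x,y)=-\frac{2^{\beta-1}}{W^2}\sum_\pm\Big(-\frac14\Big)^{\ell_\pm}c_\pm\,u_\mp(x)u_\mp(y).
\]
For $k=1$ we also have $t\,\cC(t)f(x)/w(t)\to-\beta\int\Psi(x,y)f(y)\,dy$.
\end{theorem}

The case $\ell_\pm=k=0$, $w=\jp{t}^{-\alpha}$ is the nonresonant part of Theorem~\ref{thm_main}. The case $k=1$ gives $t^{-\alpha-1}$ for the cosine from one derivative of $V$. Borderline weights such as $w\sim t^{-2}\log^{-b}t$ with $b>1$ are allowed.

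To state the application, fix $\ell\ge0$ and write $O_s(x^{-a})$ for a function whose $i$th derivative is $O(x^{-a-i})$ for $0\le i\le2\ell$. Put
\[
m_j(a)=\frac{2j+1-a}{2j-1+a},\qquad m(a)=\prod_{j=1}^\ell m_j(a).
\]
The zeros $a=3,5,\dots,2\ell+1$ of $m$ are simple. For simplicity we let only the right end contribute.

\begin{corollary}\label{cor}
Let $\alpha>2$, $\delta>0$ and $(c,c')\neq(0,0)$. Suppose that $V\in L^1(\R)$ decays faster than any power as $x\to-\infty$, that $W\neq0$, and that
\[
V(x)=\ell(\ell+1)x^{-2}+x^{-\alpha}(c+c'\log x)+O_s(x^{-\alpha-\delta}),\qquad x\to\infty.
\]
Define $\kappa,a,b$ by the following table, in whose last line we require $\delta>\alpha-2$:
\[
\begin{array}{ll|ccc}
&&\kappa&a&b\\ \hline
m(\alpha)\ne0,&c'=0&c\,m(\alpha)&\alpha&0\\
m(\alpha)\ne0,&c'\ne0&c'm(\alpha)&\alpha&1\\
m(\alpha)=0,&c'\ne0&-c'm'(\alpha)&\alpha&0\\
m(\alpha)=0,&c'=0&c^2d(\ell,\alpha)&2\alpha-2&0
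\end{array}
\]
Here $d(\ell,\alpha)$ is given by \eqref{eq_d}. In all four cases $\kappa\ne0$, the bounds of Theorem~\ref{thm_gen} hold with $k=0$ and $w\sim t^{-2\ell-a}\log^bt$, and
\[
\cS(t,x,y)=\Big[(-1)^{\ell+1}\,2^{a-1}\kappa\,\frac{u_-(x)u_-(y)}{W^2}\prod_{i=0}^{2\ell-1}(a+i)+o(1)\Big]\,t^{-2\ell-a}\log^bt .
\]
\end{corollary}

These are the rates predicted in \cite{CLSY}. For radial waves, Bizo\'n, Chmaj and Rostworowski \cite{BCR} computed the amplitudes in the first and last line by perturbation theory, and for integer $\alpha$ there is overlap with the results of \cite{LO}.

The Regge--Wheeler potential for scalar waves on a Schwarzschild black hole of mass $M$ is positive, so $W\neq0$. It has $\alpha=3$ and $c'=4M\ell(\ell+1)$, with $c=2M$ if $\ell=0$. For $\ell\ge1$ we have $m'(3)=-1/(2\ell(\ell+1))$. Thus $\kappa=2M$ for every $\ell$, and we recover Price's Law $t^{-2\ell-3}$ with its constant. This case is known \cite{Hintz,AAG}.

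We do not treat noninteger $\ell_\pm$, or $W=0$ in the presence of a barrier.

\subsection{Outline of the proof}
We never expand the Jost solutions at zero energy. Instead we show that the Green's function is the Fourier transform of a function bounded by $w(t)$. The Jost solutions are transforms of measures that decay like $\int_t^\infty|V|$, which is one power too slow. Their logarithmic derivatives, the Weyl functions, decay like $V$ itself. This follows from the Riccati equation, in the form underlying Simon's $A$--amplitude \cite{Simon,GS}. The Green's function is a rational function of the two Weyl functions, and a weighted Wiener lemma controls its denominator. Wiener's lemma is used in a similar way for dispersive estimates in \cite{GoS,EKMT}. The leading term is found by a chain rule for tails, an idea due to Chover, Ney and Wainger \cite{CNW}.

Lowering $\ell$ by Darboux transformations is classical \cite{Crum}; see \cite{Subhash} for another use of zero energy Darboux operators in the study of tails. On the Weyl function, each step acts as one step of a continued fraction and gains two powers of $t$. The anomalous exponents are those which the linearized transformation annihilates.

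\subsection{Notations and conventions}
We write $\jp{x}=(1+x^2)^{1/2}$. Implicit constants may depend on $V$, on the weight, and on a large number $R$ fixed below. The transform of a measure is $\hat\mu(\lambda)=\int e^{i\lambda t}d\mu(t)$, $\lambda\in\R$. The Jost solutions $f_\pm(x,\lambda)\sim e^{\pm i\lambda x}$, $x\to\pm\infty$, solve $-f''+Vf=\lambda^2f$, and $\cW=f_-'f_+-f_-f_+'$. For real $\lambda\ne0$ they do not vanish, and
\begin{equation}\label{eq_jost}
\operatorname{Im}(f_\pm'/f_\pm)=\pm\lambda|f_\pm|^{-2},\qquad|\cW(\lambda)|\ge2|\lambda|.
\end{equation}
If $\jp{x}V\in L^1$, they are continuous in $\operatorname{Im}\lambda\ge0$, and $A$ has finitely many eigenvalues, all negative \cite{DT,Teschl}. We often suppress $\lambda$.

\section{Algebras of Fourier transforms}

In this section we set up the function spaces and prove the rules for multiplying, inverting and differentiating in them. A weight of order $\gamma$ satisfies
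\begin{equation}\label{eq_potter}
w(s)\lesssim n^{\gamma+1}w(t)\quad\text{if }n\ge1\text{ and }\jp{s}\ge\jp{t}/n.
\end{equation}
Also, as $t\to\infty$, we have $w(t+s)/w(t)\to1$ locally uniformly in $s$, and $\int_t^\infty w\sim tw(t)/(\gamma-1)$. These are the theorems of Potter and Karamata \cite[Chapter 1]{BGT}.

\subsection{Products and inverses}
Let $\cM$ be the algebra of transforms $F=\hat\mu$ of finite measures, with $\|F\|=|\mu|(\R)$. Let $\cL$ be the ideal of transforms of $L^1$ functions. By the support of $F$ \emph{in $t$} we mean that of $\mu$. Define
\[
\|F\|_w=\sup_t\frac{|\mu|([t,t+1])}{w(t)},\qquad\cA_w=\{F:\|F\|_w<\infty\}.
\]
Let $\cT_w$ be the closed subspace of those $F$ for which there is a number $\tau(F)=\tau_w(F)$ with
\[
\big|\mu-\tau(F)1_{s>0}w(s)\,ds\big|([t,t+1])=o(w(t)),\qquad|t|\to\infty.
\]
The letter $\cX$ stands for either $\cA$ or $\cT$. Statements about $\tau$ refer to the case $\cX=\cT$.

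If $t_1+\dots+t_n\in[t,t+1]$, then some $|t_i|$ is at least $(|t|-1)/n$. When the other variables are fixed, this $t_i$ ranges over a unit interval. So \eqref{eq_potter} gives
\begin{equation}\label{eq_power}
\|F^n\|_w\lesssim n^{\gamma+2}\|F\|^{n-1}\|F\|_w
\end{equation}
and, for $y=0$,
\begin{equation}\label{eq_prod}
\|e^{-2i\lambda y}FH\|_w\le K\big(\|F\|\,\|H\|_w+\|F\|_w\|H\|\big).
\end{equation}
The same argument proves \eqref{eq_prod} for all $y>0$ if $F$ and $H$ are supported in $t\ge2y$. The constant $K\ge1$ depends only on the constants in \eqref{eq_potter}. In particular, \eqref{eq_prod} holds with the same $K$ for $\max(w,\delta)$ in place of $w$, for any $\delta>0$.

\begin{lemma}\label{lem_wiener}
The space $\cX_w$ is an algebra and $\tau(FH)=F(0)\tau(H)+H(0)\tau(F)$. If $F\in\cX_w$ has no real zeros and $F\in c+\cL$ with $c\ne0$, then $1/F\in\cX_w$.
\end{lemma}

\begin{proof}
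For $\cA_w$ the first claim is \eqref{eq_prod}. For $F,H\in\cT_w$, split the measures at $|t|=T$ and write $FH=F_1H+F_2H_1+F_2H_2$, where $F_1,H_1$ have compact support in $t$. Since $w(t+s)/w(t)\to1$, the first two terms lie in $\cT_w$, with tails $F_1(0)\tau(H)$ and $H_1(0)\tau(F)$. By \eqref{eq_prod}, $\|F_2H_2\|_w\to0$ as $T\to\infty$.

By Wiener's classical lemma, $F$ is invertible in $\cM$. So there is $F_0=c+\hat\xi$ with $\xi\in C_c^\infty$ which has no real zeros and for which $E=1-F/F_0$ satisfies $\|E\|<1$. As $1/F_0-1/c$ is a Schwartz function, $1/F_0$ and $E$ belong to $\cX_w$. The series $1/F=F_0^{-1}\sum E^n$ converges in $\cX_w$ by \eqref{eq_power}.
\end{proof}

\subsection{Derivatives}
Set
\[
\Lambda=1-i\lambda,\qquad\Gamma=-i\lambda/\Lambda=1-\Lambda^{-1},\qquad\cD=\Gamma\partial_\lambda .
\]
If $F=\hat\mu\in\cA_w$, then $F/\Lambda$ is the transform of $g(t)=\int_{(-\infty,t]}e^{s-t}d\mu(s)$, and
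\begin{equation}\label{eq_point}
|g(t)|\le\|F\|,\qquad|g(t)|\lesssim\|F\|_w\,w(t),\qquad g(t)=\big(\tau(F)1_{t>0}+o(1)\big)w(t)\ \text{ if }F\in\cT_w .
\end{equation}
Let $\cX_w^N$ consist of those $F\in\cX_w$ which are $C^N$ on $\lambda\ne0$ and for which $\cD^jF$ agrees there with an element of $\cX_w$ for all $j\le N$. Since $\cD$ is a derivation, Lemma~\ref{lem_wiener} holds for $\cX_w^N$ as well. Transforms of rapidly decreasing measures, such as $\Lambda^{-1}$ and $\Gamma$, lie in every $\cX_w^N$ and have $\tau=0$.

\begin{lemma}\label{lem_gain}
Let $w$ be a weight of order $\gamma$.
\begin{enumerate}
\item[(i)] If $H\in\cX_{w_{-1}}$ and $H(0)=0$, then $H/(-i\lambda)\in\cX_w\cap\cL$, and its tail is $-\tau_{w_{-1}}(H)/\gamma$.
\item[(ii)] If $F\in\cX_w^N$ with $N\ge1$, then $\Gamma F\in\cX_{w_{-1}}^{N-1}$ and $\tau_{w_{-1}}(\Gamma F)=-\gamma\,\tau_w(F)$.
\end{enumerate}
\end{lemma}

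\begin{proof}
(i) If $H=\hat\mu$, then $H/(-i\lambda)$ is the transform of $\mu((-\infty,t])=-\mu((t,\infty))$. Apply Karamata's theorem.

(ii) Differentiation in $\lambda$ multiplies the measure by $it$. Hence an element of $\cX_w$ whose derivative on $\lambda\neq0$ lies in $\cX_w$ belongs to $\cX_{w_{-1}}$. For $H=\Gamma F$ we have $H'=\Gamma'F+\cD F\in\cX_w^{N-1}$. Therefore $\partial_\lambda\cD^jH=(\cD+\Gamma')^jH'\in\cX_w$ for $j\le N-1$, which proves that $H\in\cX^{N-1}_{w_{-1}}$. The tail follows from (i), because $H/(-i\lambda)=F/\Lambda$.
\end{proof}

\section{Asymptotics of the Weyl functions}

We now show that the Weyl functions, minus their free part, inherit the decay of the potential. It suffices to consider the right end.

\subsection{Short range potentials}
Let $q\in L^1((0,\infty),\jp{x}dx)$ be real, with Jost solution $f$. In terms of $p=e^{2i\lambda x}(f'/f-i\lambda)$ the Riccati equation reads
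\begin{equation}\label{eq_ricc}
p(x)=-\int_x^\infty e^{2i\lambda y}q(y)\,dy+\int_x^\infty e^{-2i\lambda y}p(y)^2\,dy .
\end{equation}
Define multilinear expressions by $p_1[q](x)=-\int_x^\infty e^{2i\lambda y}q(y)\,dy$ and
\[
p_n[q_1,\dots,q_n](x)=\sum_{i=1}^{n-1}\int_x^\infty e^{-2i\lambda y}\,p_i[q_1,\dots,q_i](y)\,p_{n-i}[q_{i+1},\dots,q_n](y)\,dy .
\]
Note that $p_1[q](x)$ is the transform of $-\frac12q(t/2)1_{t>2x}$.

\begin{lemma}\label{lem_series}
Suppose that $|q_i|\le B\in L^1((0,\infty),\jp{x}dx)$. Put $\sigma(x)=\int_x^\infty B$ and $\varepsilon=\int_0^\infty xB(x)\,dx$. Then $p_n(x)$ is supported in $t\ge2x$, and
\begin{equation}\label{eq_series}
\|p_n(x)\|\le4^n\varepsilon^{n-1}\sigma(x),\qquad\|p_n(x)\|_v\le4^n(2K\varepsilon)^{n-1}\|p_1[B](0)\|_v
\end{equation}
for any $v$ for which \eqref{eq_prod} holds. If $v$ is a weight, the last norm is finite, and all $p_1[q_i](0)$ lie in $\cT_v$, then $p_n(x)\in\cT_v$.
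\end{lemma}

\begin{proof}
Since $\int_0^\infty\sigma=\varepsilon$, induction and \eqref{eq_prod} give the support property and both bounds, with $4^n$ replaced by the Catalan numbers $C_1=1$, $C_n=\sum_iC_iC_{n-i}\le4^n$. The integrand defining $p_n$ has $v$--norm $O(\sigma(y))$. So the last claim follows inductively from Lemma~\ref{lem_wiener} and dominated convergence.
\end{proof}

For small $\varepsilon$, the sum $p=\sum_np_n[q,\dots,q]$ solves \eqref{eq_ricc}, and $\|p(x)\|\lesssim\sigma(x)$. Then
\begin{equation}\label{eq_exp}
f(x)=e^{i\lambda x}\exp\Big(-\int_x^\infty e^{-2i\lambda y}p(y)\,dy\Big)
\end{equation}
is the Jost solution, for all real $\lambda$. Consequently $f(x)$, $1/f(x)$ and $f'(x)/\Lambda$ are bounded in $\cM$, uniformly in $x\ge0$.

\begin{lemma}\label{lem_weyl}
Let $v$ be a weight of order $\gamma$ with $\int_0^\infty tv(t)\,dt<\infty$. Suppose that $\int_x^{x+1}|y^jQ^{(j)}|\,dy\lesssim v(x)$ for $j\le N$ and large $x$. Let $f$ be the Jost solution for $Q$ and put $u_0=f(\cdot,0)$. Then for large $R$,
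\[
r_0:=f'(R)/f(R)-i\lambda\in\cA_v^N .
\]
If $\int_x^{x+1}|y^jQ^{(j)}-\kappa_jv|\,dy=o(v(x))$ for $j\le N$, then $r_0\in\cT_v^N$ and $u_0(R)^2\tau(r_0)=-2^{\gamma-1}\kappa_0$.
\end{lemma}

\begin{proof}
Put $q=Q(R+\cdot)$ and $B=\sum_{j\le N}|(2+x\partial_x)^jq|$. Then $\varepsilon\to0$ as $R\to\infty$, and $r_0=p(0)$. Under the scaling $q_i\mapsto\rho^2q_i(\rho\,\cdot)$, the function $p_n(x,\lambda)$ becomes $\rho\,p_n(\rho x,\lambda/\rho)$. Differentiating at $\rho=1$ gives
\[
(1-\lambda\partial_\lambda)\,p_n[q_1,\dots,q_n](0)=\sum_ip_n[q_1,\dots,(2+x\partial_x)q_i,\dots,q_n](0),\qquad\lambda\neq0.
\]
This is justified because $p_n(0,\lambda)$ is a bounded multilinear form on $L^1(\jp{x}dx)$, and the scaling is $C^1$ in that space whenever $q_i$ and $xq_i'$ belong to it. Thus, for $j\le N$, $(1-\lambda\partial_\lambda)^jp_n[q,\dots,q](0)$ is a sum of $n^j$ terms covered by Lemma~\ref{lem_series}. Summing over $n$, we get $(\lambda\partial_\lambda)^jr_0\in\cX_v$. Now $\cD^j$ is a combination of the operators $(\lambda\partial_\lambda)^i$, $i\le j$, whose coefficients are polynomials in $\Lambda^{-1}$. Hence $r_0\in\cX_v^N$.

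Applying $\tau$ to \eqref{eq_ricc} gives
\[
\tau(p(x))=-2^{\gamma-1}\kappa_0+2\int_x^\infty\frac{u_0'}{u_0}(R+y)\,\tau(p(y))\,dy .
\]
The bounded solution of this equation is $-2^{\gamma-1}\kappa_0\,u_0(R+x)^{-2}$.
\end{proof}

\subsection{Removal of the barrier}
Let $V_j=j(j+1)x^{-2}+q_j$ with $\int^\infty x|q_j|\,dx<\infty$. By standard asymptotic integration \cite[Chapter XI]{Hartman}, all solutions of $u''=V_ju$ are $O(x^{j+1})$. There is a unique solution $u_j\sim(2j-1)!!\,x^{-j}$, and
\[
h_j:=-u_j'/u_j=j/x+\omega_j,\qquad\omega_j=o(1/x).
\]

\begin{lemma}\label{lem_darboux}
Let $j\ge1$. Then $V_{j-1}=V_j+2h_j'=j(j-1)x^{-2}+q_{j-1}$ with $\int^\infty x|q_{j-1}|\,dx<\infty$. If $g$ is a solution for $V_{j-1}$ at energy $\lambda^2$, then $\tilde g=h_jg-g'$ is a solution for $V_j$, and $\tilde g'=-h_j\tilde g+\lambda^2g$.
\end{lemma}

\begin{proof}
The equation $V_j=h_j^2-h_j'$ gives
\begin{equation}\label{eq_omega}
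\omega_j'=\frac{2j}{x}\omega_j+\omega_j^2-q_j,\qquad q_{j-1}=-q_j+\frac{4j}{x}\omega_j+2\omega_j^2 .
\end{equation}
It follows that $(x^{-j}u_j\omega_j)'=-x^{-j}u_jq_j$, and so
\begin{equation}\label{eq_omegabd}
|\omega_j(x)|\lesssim x^{2j}\int_x^\infty y^{-2j}|q_j(y)|\,dy .
\end{equation}
Hence $\omega_j$ is integrable at infinity, and so is $xq_{j-1}$. The remaining claims follow by differentiation, using $V_{j-1}=h_j^2+h_j'$.
\end{proof}

From here until the end of Section~\ref{sec_res} we assume the hypotheses of Theorem~\ref{thm_gen}, except that $W$ may vanish. We take $\cX=\cT$ if \eqref{eq_Qasym} holds and $\cX=\cA$ otherwise.

\begin{proposition}\label{prop_weyl}
For large $R$ there are solutions $\psi_\pm(x,\lambda)$, continuous in $\lambda\in\R$, which are multiples of $f_\pm$ for $\lambda\ne0$ and of $u_\pm$ for $\lambda=0$, such that
\[
\psi_\pm(\pm R)=1,\qquad r_\pm:=\pm\psi_\pm'(\pm R)-i\lambda\in\cX_w^k,\qquad\sup_{\pm x\ge R}\|\psi_\pm(x)\|<\infty .
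\]
Moreover, $u_\pm(\pm R)^2\,\tau(r_\pm)=-2^{\beta-1}(-1/4)^{\ell_\pm}c_\pm$.
\end{proposition}

\begin{proof}
Let $\ell=\ell_+$, let $g_0$ be the Jost solution for $Q_+$, and set $g_j=h_jg_{j-1}-g_{j-1}'$. For $\lambda\ne0$, $g_j$ is $(-i\lambda)^j$ times the Jost solution for $V_j$. For $\lambda=0$, induction gives $g_j=(h_j+h_{j-1})u_{j-1}=u_j$. So $g_j(R)\ne0$ for all real $\lambda$, once $R$ is large. Put $\psi_j=g_j/g_j(R)$ and $r_j=\psi_j'(R)-i\lambda$.

Lemma~\ref{lem_weyl} applies with $v=w_{2\ell}$ and $N=2\ell+k$. In the case $\cX=\cT$, its hypothesis on the lower derivatives follows by integrating \eqref{eq_Qasym} from infinity, and $c_+=\kappa_0\prod_{i=1}^{2\ell}(\beta-i)$.

Suppose that $r_{j-1}\in\cX_v^n$, where $n\ge2$ and $v$ has order $\gamma$. Put $b=h_j(R)-1-r_{j-1}$. Then $\Lambda+b=g_j(R)/g_{j-1}(R)$ has no real zeros, and so $H=(1+b/\Lambda)^{-1}\in\cX_v^n$. By Lemma~\ref{lem_darboux},
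\[
i\lambda+r_j=-h_j(R)+\frac{\lambda^2}{\Lambda+b},\qquad\text{that is,}\qquad r_j=1-h_j(R)-\Lambda^{-1}+\Gamma^2bH .
\]
Two applications of Lemma~\ref{lem_gain}(ii) show that $r_j\in\cX_{v_{-2}}^{n-2}$. We have $\tau(bH)=-H(0)^2\tau(r_{j-1})$ and $H(0)=u_{j-1}(R)/u_j(R)$. Therefore
\[
u_j(R)^2\,\tau_{v_{-2}}(r_j)=-\gamma(\gamma+1)\,u_{j-1}(R)^2\,\tau_v(r_{j-1}).
\]
After $\ell$ steps we obtain the assertions about $r_+=r_\ell$, with $\psi_+=\psi_\ell$.

Finally, $\psi_j(x)$ and $\psi_j'(x)/\Lambda$ are bounded in $\cM$ for $x\ge R$. For $j=0$ this follows from \eqref{eq_exp}. The inductive step is
\[
\psi_j=\Lambda^{-1}H(h_j\psi_{j-1}-\psi_{j-1}'),\qquad\Lambda^{-1}\psi_j'=-h_j\Lambda^{-1}\psi_j-\Gamma^2H\psi_{j-1}.\qedhere
\]
\end{proof}

\section{Construction of the Green's function}

The boundary value of the kernel of $(A-\lambda^2)^{-1}$ from $\operatorname{Im}\lambda>0$ is symmetric in $x,y$ and is given by
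\[
G(x,y,\lambda)=\frac{\psi_-(x)\psi_+(y)}{D},\qquad x\le y,\qquad D=\psi_-'\psi_+-\psi_-\psi_+' .
\]
We treat the numerator and the denominator in turn. Put $L=1+\max(\ell_+,\ell_-)$, so that $\beta\ge2L$, and let $\rho_\pm=\pm\psi_\pm'-i\lambda\psi_\pm$.

\begin{lemma}\label{lem_transfer}
Let $Y_\pm$ be $\psi_\pm$ or $\rho_\pm$. Then $Y_\pm(x)=Y_\pm^0(x)+r_\pm Y_\pm^1(x)$, where $Y_\pm^i(x)$ is supported in $|t|\le|x|+R$ and $\|Y_\pm^i(x)\|\lesssim\jp{x}^L$. Moreover, $\|Y_\pm(x)\|\lesssim1$ for $\pm x\ge0$.
\end{lemma}

\begin{proof}
Write $\psi_+=E+r_+\phi$, where $E$ and $\phi$ are the solutions with Cauchy data $(1,i\lambda)$ and $(0,1)$ at $R$. Both satisfy
\begin{equation}\label{eq_volt}
Y(x)=Y_0(x)+\int_R^x\frac{\sin\lambda(x-z)}{\lambda}V(z)Y(z)\,dz,
\end{equation}
with $Y_0=e^{i\lambda(x-R)}$ and $Y_0=\lambda^{-1}\sin\lambda(x-R)$ respectively. For $s>0$, $\lambda^{-1}\sin\lambda s$ is the transform of $\frac121_{[-s,s]}$. Iteration shows that $Y(x)$ is supported in $|t|\le|x-R|$ and that $\|Y(x)\|\le U(x)$, where
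\[
U(x)=1+|x-R|+\int_R^x(x-z)|V(z)|U(z)\,dz .
\]
Since $U''=|V|U$ for $x\ne R$ and $|V|$ also satisfies \eqref{eq_type}, we have $U\lesssim\jp{x}^L$. The uniform bound for $\psi_+$ comes from Proposition~\ref{prop_weyl}. The claims for $\rho_+$ follow from $V\in L^1$ and
\[
\rho_+(x)=e^{-i\lambda(x-R)}r_++\int_R^xe^{-i\lambda(x-z)}V(z)\psi_+(z)\,dz .
\]
The left end is symmetric.
\end{proof}

\begin{proposition}\label{prop_wronski}
{\rm(i)} If $W\ne0$, then $\Lambda/D\in\cX_w^k$ and $\tau(\Lambda G(x,y,\cdot))=\Psi(x,y)$.

{\rm(ii)} If $W=0$, $\ell_\pm=k=0$ and $w=\jp{t}^{-\alpha}$, then $Z:=-i\lambda/D\in\cX_{w_1}$, and
\[
Z(0)=u(R)u(-R),\qquad\tau_{w_1}(Z)=\frac{2^{\alpha-1}}{\alpha-1}\,Z(0)\sum_\pm c_\pm u(\pm\infty)^2 .
\]
\end{proposition}

\begin{proof}
Evaluation at $x=R$ gives $D=-(2i\lambda+r_+)\psi_-(R)-\rho_-(R)$. By the Volterra equation, $\psi_-(R)\in e^{-2i\lambda R}+\cL$. Hence $F=e^{2i\lambda R}D/\Lambda$ belongs to $\cX_w^k$ and to $2+\cL$. By \eqref{eq_jost} it does not vanish for $\lambda\ne0$, and $D(0)=W/(u_+(R)u_-(-R))$.

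(i) The first claim follows from Lemma~\ref{lem_wiener}. Now $\Lambda G$ is a rational function of $r_+$ and $r_-$ whose coefficients have $\tau=0$. Since $\tau$ is a derivation,
\[
\tau(\Lambda G)=\sum_\pm\tau(r_\pm)\frac{\partial G}{\partial r_\pm}\Big|_{\lambda=0}.
\]
We have $\partial\psi_+/\partial r_+=\phi$ and $\partial D/\partial r_+=-\psi_-(R)$. Comparing Cauchy data at $R$ shows that $D\phi+\psi_-(R)\psi_+=\psi_-$. This and the symmetric computation give $\partial G/\partial r_\pm=\psi_\mp(x)\psi_\mp(y)/D^2$. At $\lambda=0$ this equals $u_\pm(\pm R)^2u_\mp(x)u_\mp(y)/W^2$, and Proposition~\ref{prop_weyl} yields $\Psi$.

(ii) Since $F(0)=0$, Lemma~\ref{lem_gain}(i) shows that $e^{2i\lambda R}/Z=F+F/(-i\lambda)$ lies in $\cX_{w_1}$ and in $2+\cL$. By \eqref{eq_jost}, $|Z|\le\frac12|f_+(R)f_-(-R)|$, so $1/Z$ has no real zeros. Thus $Z\in\cX_{w_1}$.

The number $Z(0)$ is real, because $Z(-\lambda)=\overline{Z(\lambda)}$. By \eqref{eq_jost},
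\[
\operatorname{Re}\frac{1}{-i\lambda G(R,R,\lambda)}=|f_+(R)|^{-2}+|f_-(R)|^{-2}\longrightarrow\frac{u(\infty)^2+u(-\infty)^2}{u(R)^2}=\frac{1}{u(R)^2}
\]
as $\lambda\to0$. On the other hand, $-i\lambda G(R,R,\lambda)\to Z(0)u(R)/u(-R)$. This determines $Z(0)$. Finally,
\[
\tau_w(F)=-\sum_\pm\tau(r_\pm)\,\psi_\mp(\pm R,0)=\frac{2^{\alpha-1}}{Z(0)}\sum_\pm c_\pm u(\pm\infty)^2,
\]
and $\tau_{w_1}(Z)=-Z(0)^2\tau_{w_1}(1/Z)=Z(0)^2\tau_w(F)/(\alpha-1)$.
\end{proof}

In both cases $-i\lambda G(x,y,\cdot)$ is the transform of a real measure $\mu_{x,y}$, whose total variation is locally bounded in $x,y$. For real $f,h\in C_c^\infty$, Stone's formula reads
\[
(\cC(t)f,h)=\frac2\pi\int_0^\infty\cos(t\lambda)\iint\operatorname{Re}\hat\mu_{x,y}(\lambda)f(y)h(x)\,dx\,dy\,d\lambda .
\]
By Fourier inversion, the kernel of $\cC(t)$ is, as a distribution, the sum of $\mu_{x,y}$ and its reflection in $t$. Integrating over $[-t,t]$, we obtain
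\begin{equation}\label{eq_kernel}
\cS(t,x,y)=\mu_{x,y}([-t,t]).
\end{equation}

\section{Decay estimates}

All but one of the weighted bounds come from the following lemma.

\begin{lemma}\label{lem_kernel}
Let $v$ be a weight of order greater than $L$, and suppose that $H$, $Hr_\pm$ and $Hr_+r_-$ lie in $\cA_v$. Let $Y_\pm\in\{\psi_\pm,\rho_\pm\}$ and $x\le y$. Then $\Lambda^{-1}HY_-(x)Y_+(y)$ is the transform of a function $g(t,x,y)$ with
\[
v(x)v(y)|g(t,x,y)|\lesssim v(t),\qquad t\in\R .
\]
\end{lemma}

\begin{proof}
Put $X=\max(|x|,|y|)$. By Lemma~\ref{lem_transfer}, $HY_-(x)Y_+(y)$ is a sum of four terms. Each is a fixed element of $\cA_v$ times a factor supported in $|t|\le2X+2R$ with norm $\lesssim\jp{x}^L\jp{y}^L$. If $|t|\ge4X+4R$, then \eqref{eq_point} and \eqref{eq_potter} give $|g|\lesssim\jp{x}^L\jp{y}^Lv(t)$, which suffices.

Let $|t|<4X+4R$, so that $v(X)\lesssim v(t)$. Since $x\le y$, we have $y=X$ or $x=-X$, and the corresponding factor $Y_\pm$ is bounded in $\cM$. Hence $|g|\lesssim\min(\jp{x},\jp{y})^L$ by \eqref{eq_point}, and $v(x)v(y)|g|\lesssim v(X)$.
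\end{proof}

\subsection{The nonresonant case}
\begin{proof}[Proof of Theorem~\ref{thm_gen}]
By Lemma~\ref{lem_kernel} with $H=\Lambda/D$ and $v=w$, we have $G=\hat g$ with $w(x)w(y)|g|\lesssim w(t)$. By \eqref{eq_kernel}, $\cS(t,x,y)=g(t,x,y)-g(-t-0,x,y)$. This proves the sine estimate. The limit of $\cS(t,x,y)/w(t)$ follows from \eqref{eq_point} and Proposition~\ref{prop_wronski}(i). It is locally uniform because of the decomposition into four terms above.

For the cosine, we use $\Lambda\psi_\pm=\psi_\pm+\rho_\pm\mp\psi_\pm'$ and integrate by parts. With $\Phi(x,\lambda)=\int G(x,y,\lambda)f(y)\,dy$, this gives
\begin{equation}\label{eq_parts}
\begin{split}
\Lambda D\,\Phi(x)={}&2\psi_-(x)\psi_+(x)f(x)+\psi_-(x)\int_x^\infty\big[(\psi_++\rho_+)f+\psi_+f'\big]\,dy\\
&+\psi_+(x)\int_{-\infty}^x\big[(\psi_-+\rho_-)f-\psi_-f'\big]\,dy .
\end{split}
\end{equation}
Thus $-i\lambda\Phi$ is $\Lambda^{-1}H$ times the right--hand side, where now $H=-i\lambda/D=\Gamma\cdot\Lambda/D$. Lemma~\ref{lem_kernel} applies with $v=w_{-k}$; for $k=1$ this uses Lemma~\ref{lem_gain}(ii). For the first term we also use $|f(x)|\lesssim v(x)\|f'/v\|_{L^1}$. So $-i\lambda\Phi(x)$ is the transform of a function $e(t,x)$ with
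\[
v(x)|e(t,x)|\lesssim v(t)\big(\|f/v\|_{L^1}+\|f'/v\|_{L^1}\big).
\]
Since $\cC(t)f(x)$ is continuous and equals $e(t,x)+e(-t,x)$ almost everywhere, the cosine estimate follows.

If $k=1$ and \eqref{eq_Qasym} holds, then \eqref{eq_parts} shows that $\Lambda^2\Phi(x)\in\cT_w^1$. Its tail is $\tau(\Lambda\Phi(x))=\int\Psi(x,y)f(y)\,dy$. Apply Lemma~\ref{lem_gain}(ii) and \eqref{eq_point} to $-i\lambda\Phi=\Lambda^{-1}\Gamma(\Lambda^2\Phi)$. The convergence is again locally uniform in $x$.
\end{proof}

\subsection{The resonant case}\label{sec_res}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Only the resonant case remains. Let $w=\jp{t}^{-\alpha}$. The cosine estimate follows from \eqref{eq_parts} and Lemma~\ref{lem_kernel} with $H=Z$ and $v=w_1$, since $\alpha-1>1=L$.

For the sine we need a version of Lemma~\ref{lem_transfer} without growth in $x$. Take $R$ so large that $u\ne0$ on $|x|\ge R$. There $h=u'/u$ is integrable, because $|u'(x)|\le\int_{|y|\ge|x|}|Vu|$. Let $\psi$ be $\psi_+$ or $\psi_-$, and put $\zeta=(\psi'-h\psi)/\lambda$. Then
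\[
\psi'=\lambda\zeta+h\psi,\qquad\zeta'=-\lambda\psi-h\zeta .
\]
At $x=\pm R$, both $\psi$ and $(\psi'-h\psi)/\Lambda$ lie in $\cA_w$, and the latter vanishes at $\lambda=0$. By Lemma~\ref{lem_gain}(i), $\zeta(\pm R)\in\cA_{w_1}$.

For $h=0$ the propagator of the system over a distance $s$ has the entries $\cos\lambda s$ and $\pm\sin\lambda s$. These are supported in $|t|\le s$ and have norm at most $1$. Since $h$ is integrable, Duhamel iteration shows that the propagator from $\pm R$ to $x$, for $\pm x\geq R$, has entries supported in $|t|\le|x|$ with norms bounded uniformly in $x$. For $|x|\le R$ we use Lemma~\ref{lem_transfer}.

It follows that $\hat\mu_{x,y}=Z\psi_-(x)\psi_+(y)$, $x\le y$, is a sum of four terms. Each is an element of a fixed finite subset of $\cA_{w_1}$ times a uniformly bounded factor supported in $|t|\le|x|+|y|+2R$. By Proposition~\ref{prop_wronski}(ii), $\hat\mu_{x,y}(0)=u(x)u(y)$. Hence \eqref{eq_kernel} gives $\cS(t,x,y)-u(x)u(y)=-\mu_{x,y}(\{|s|>t\})$, and
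\[
|\cS(t,x,y)-u(x)u(y)|\lesssim\jp{(t-|x|-|y|)_+}^{2-\alpha}\lesssim\jp{t}^{2-\alpha}\jp{x}^{\alpha-2}\jp{y}^{\alpha-2}.
\]
This proves (ii). For (iii), note that $\psi_\pm(x)\in\cA_w$ have zero tail with respect to $w_1$. Thus
\[
\tau_{w_1}(\hat\mu_{x,y})=\frac{2^{\alpha-1}}{\alpha-1}\,u(x)u(y)\sum_\pm c_\pm u(\pm\infty)^2,
\]
and it remains to integrate over $s>t$.
\end{proof}

\subsection{Necessity of the hypothesis}
\begin{proof}[Proof of Theorem~\ref{thm_conv}]
Let $w=\jp{t}^{-\alpha}$. We first note a local form of Lemma~\ref{lem_wiener}: if $F\in\cA_w$ has no zeros on a compact interval $I$, then $1/F$ agrees on $I$ with an element of $\cA_w$. Indeed, take $\bar F/(\xi|F|^2+1-\xi)$, where $\xi\in C_c^\infty(\{F\ne0\})$, $0\le\xi\le1$ and $\xi=1$ on $I$.

Choose $f\in C_c^\infty$ and $I=[-\lambda_0,\lambda_0]$ such that $\int f_-(y,\lambda)f(y)\,dy\ne0$ on $I$. Choose a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$ such that $\chi=\hat\eta$ is supported in $I$. For $\operatorname{Im}\lambda>0$,
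\[
(A-\lambda^2)^{-1}Pf=\int_0^\infty e^{i\lambda t}\cS(t)f\,dt .
\]
Each of the finitely many eigenvalues $-\kappa^2$ contributes a multiple of $(\kappa^2+\lambda^2)^{-1}\in\cA_w$ to the resolvent. Letting $\operatorname{Im}\lambda\to0$, we conclude that $\Phi(x)=\int G(x,y,\cdot)f(y)\,dy\in\cA_w$ for each $x$.

Let $R$ be large. For $x\ge R$ we have $\Phi(x)=f_+(x)\cW^{-1}\int f_-f$. By \eqref{eq_exp}, $\Phi(R)\ne0$ on $I$. With $r=f_+'(R)/f_+(R)-i\lambda$ and $E,\phi$ as in \eqref{eq_volt},
\[
\Phi(x)/\Phi(R)=E(x)+r\phi(x)\quad\text{on }I .
\]
If $x-R>0$ is small, then $\phi(x)\ne0$ on $I$. So $r$ agrees on $I$ with an element of $\cA_w$, and therefore $\chi r\in\cA_w$.

Put $q=V(R+\cdot)$, $p_1=p_1[q](0)$ and $v=\max(w,\delta)$, so that $\|p_1\|_v<\infty$. Since $q$ has constant sign, $\|p_1\|_v\le\|\chi p_1\|_v$. By \eqref{eq_series} with $B=|q|$, we have $\|r-p_1\|_v\le C\varepsilon\|p_1\|_v$, where $C$ is independent of $\delta$ and of large $R$. Now \eqref{eq_prod} gives
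\[
\|p_1\|_v\le\|\chi r\|_w+K\|\chi\|_w\|r-p_1\|+CK\varepsilon\|\chi\|\,\|p_1\|_v .
\]
Fix $R$ so large that $CK\varepsilon\|\chi\|\le\frac12$, absorb the last term, and let $\delta\to0$. We obtain $\|p_1\|_w<\infty$, which is \eqref{eq_hyp} at $+\infty$. The other end is symmetric.
\end{proof}

\section{Computation of the reduced potential}

We turn to Corollary~\ref{cor}. By Theorem~\ref{thm_gen}, it suffices to show that $\kappa\ne0$ and that $Q_+^{(i)}\sim\kappa\,\partial_x^i(x^{-a}\log^bx)$ for $i\le2\ell$. For $\ell=0$ there is nothing to prove.

\subsection{Expansion of the Darboux transformation}
Define
\[
J_jq(x)=x\int_1^\infty s^{-2j}q(xs)\,ds,\qquad T_j=-1+4jx^{-1}J_j .
\]
For $s>2$, the operator $T_j$ preserves the class $O_s(x^{-s})$, and $T_jx^{-s}=m_j(s)x^{-s}$. Equation \eqref{eq_omega} can be written as
\begin{equation}\label{eq_T}
\omega_j=J_j(q_j-\omega_j^2),\qquad q_{j-1}=T_jq_j+(1-T_j)\omega_j^2 .
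\end{equation}
If $q_j=O_s(x^{-s})$, then $\omega_j=O_s(x^{1-s})$ by \eqref{eq_omegabd} and \eqref{eq_omega}. The last term in \eqref{eq_T} is then $O_s(x^{2-2s})$. Take $s<\alpha$ close to $\alpha$ and use $x^{-\alpha}\log x=-\partial_\alpha x^{-\alpha}$. For some $\delta'>0$ we obtain
\[
Q_+(x)=x^{-\alpha}\big[c\,m(\alpha)-c'm'(\alpha)+c'm(\alpha)\log x\big]+O_s(x^{-\alpha-\delta'}).
\]
This proves the first three lines of the table.

In the last line, $\alpha=2n+1$ with $1\le n\le\ell$, and $2\alpha-2=4n$. Induction in \eqref{eq_T} gives
\[
q_j=c_jx^{-\alpha}+d_jx^{-4n}+O_s(x^{-4n-\delta'}),\qquad\omega_j=a_jx^{1-\alpha}+O_s(x^{3-2\alpha}),
\]
where $c_\ell=c$, $d_\ell=0$ and
\[
a_j=\frac{c_j}{2j+2n},\qquad c_{j-1}=m_j(\alpha)c_j,\qquad d_{j-1}=m_j(4n)d_j+(1-m_j(4n))a_j^2 .
\]
In particular $c_j=0$ for $j<n$, and $d_0=c^2d(\ell,\alpha)$ with
\begin{equation}\label{eq_d}
d(\ell,\alpha)=\sum_{j=n}^\ell\frac{1-m_j(4n)}{(2j+2n)^2}\prod_{i=1}^{j-1}m_i(4n)\prod_{i=j+1}^\ell m_i(\alpha)^2 .
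\end{equation}

\subsection{The anomalous tail does not vanish}
The terms of \eqref{eq_d} need not have the same sign. The next lemma completes the proof of Corollary~\ref{cor}.

\begin{lemma}
We have $d(\ell,2n+1)\ne0$ for all $1\le n\le\ell$.
\end{lemma}

\begin{proof}
Consider the even rational function
\[
\Theta(z)=\frac{\prod_{|i|<n}(z+i)^2}{\prod_{i=1}^{2n}\big(z^2-(i-\frac12)^2\big)} .
\]
For integers $j\ge n$,
\begin{equation}\label{eq_ratio}
\frac{\Theta(j+1)}{\Theta(j)}=\Big(\frac{j+n}{j+1-n}\Big)^2\,\frac{2j+1-4n}{2j+1+4n}.
\end{equation}
Consecutive terms of \eqref{eq_d} have the same ratio, and the first term is not zero. So it suffices to show that $\Sigma_\ell=\sum_{j=n}^\ell\Theta(j)\ne0$.

The function $\Theta$ is $O(z^{-2})$ at infinity, and its poles are simple and lie at zeros of $\cot\pi z$. The residue theorem for $\Theta(z)\cot\pi z$ gives $\sum_{j\in\mathbb Z}\Theta(j)=0$. As $\Theta(j)=0$ for $|j|<n$, we get $\Sigma_\ell=-\sum_{j>\ell}\Theta(j)$. Now $\Theta(j)$ is positive for $j\ge2n$ and has the sign $(-1)^j$ for $n\le j\le2n$. Hence $\Sigma_\ell<0$ for $\ell\ge2n-1$. This settles $n=1$, so let $n\ge2$.

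For $j\ge2n$ put $U(j)=(2j-4n-1)\Theta(j-1)>0$. By \eqref{eq_ratio},
\[
U(j)-U(j+1)-\Theta(j)=\frac{(j-3n+1)^2+(2n-1)^2(2n-3)}{(j+n-1)^2}\,\Theta(j)>0 .
\]
Summing gives $\sum_{j\ge2n}\Theta(j)<U(2n)=-\Theta(2n-1)$, that is, $\Sigma_{2n-2}>0$.

Put $s_\ell=(-1)^\ell\Sigma_\ell$. We know that $s_{n-1}=0$ and that $s_n$, $s_{2n-2}$ and $s_{2n-1}$ are positive. For $n<\ell\le2n-1$,
\[
s_\ell-s_{\ell-2}=|\Theta(\ell)|-|\Theta(\ell-1)| .
\]
The modulus of \eqref{eq_ratio} decreases on $n\le j\le2n-1$. So if this difference is positive at $\ell$, it is positive at all smaller indices, and $s_\ell$ exceeds $s_n$ or $s_{n-1}$. If it is not positive at $\ell$, it is not positive at any larger index up to $2n-1$, and $s_\ell$ is at least $s_{2n-2}$ or $s_{2n-1}$. In both cases $s_\ell>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic. Price's law and precise late-time asymptotics for subextremal Reissner--Nordstr\"om black holes. {\em Ann. Henri Poincar\'e}, 24, 2023.

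\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. {\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{BCR} P.~Bizo\'n, T.~Chmaj, and A.~Rostworowski. Anomalously small wave tails in higher dimensions. {\em Phys. Rev. D}, 76:124035, 2007.

\bibitem{CLSY} E.~S.~C. Ching, P.~T. Leung, W.~M. Suen, and K.~Young. Wave propagation in gravitational systems: Late time behavior. {\em Phys. Rev. D}, 52:2118--2132, 1995.

\bibitem{CNW} J.~Chover, P.~Ney, and S.~Wainger. Functions of probability measures. {\em J. Analyse Math.}, 26:255--302, 1973.

\bibitem{CH} O.~Costin and M.~Huang. Decay estimates for one-dimensional wave equations with inverse power potentials. {\em Trans. Amer. Math. Soc.}, 367, 2015. arXiv:1208.3283.

\bibitem{Crum} M.~M. Crum. Associated Sturm--Liouville systems. {\em Quart. J. Math. Oxford (2)}, 6:121--127, 1955.

\bibitem{DT} P.~Deift and E.~Trubowitz. Inverse scattering on the line. {\em Comm. Pure Appl. Math.}, 32:121--251, 1979.

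\bibitem{DS} R.~Donninger and W.~Schlag. Decay estimates for the one-dimensional wave equation with an inverse power potential. {\em Int. Math. Res. Not.}, pages 4276--4300, 2010.

\bibitem{EKMT} I.~Egorova, E.~Kopylova, V.~Marchenko, and G.~Teschl. Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited. {\em Russian Math. Surveys}, 71, 2016. arXiv:1411.0021.

\bibitem{GS} F.~Gesztesy and B.~Simon. A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure. {\em Ann. of Math.}, 152:593--643, 2000.

\bibitem{GoS} M.~Goldberg and W.~Schlag. Dispersive estimates for Schr\"odinger operators in dimensions one and three. {\em Comm. Math. Phys.}, 251:157--178, 2004.

\bibitem{Hartman} P.~Hartman. {\em Ordinary Differential Equations}. Wiley, 1964.

\bibitem{Hintz} P.~Hintz. A sharp version of Price's law for wave decay on asymptotically flat spacetimes. {\em Comm. Math. Phys.}, 389:491--542, 2022.

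\bibitem{Hod} S.~Hod. Wave tails in non-trivial backgrounds. {\em Classical Quantum Gravity}, 18, 2001.

\bibitem{Looi} S.-Z. Looi. Pointwise decay for the wave equation on nonstationary spacetimes. {\em J. Math. Anal. Appl.}, 527, 2023.

\bibitem{LO} J.~Luk and S.-J. Oh. Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions. arXiv:2404.02220.

\bibitem{MW} K.~Morgan and J.~Wunsch. Generalized Price's law on fractional-order asymptotically flat stationary spacetimes. arXiv:2105.02305.

\bibitem{Simon} B.~Simon. A new approach to inverse spectral theory, I. Fundamental formalism. {\em Ann. of Math.}, 150:1029--1057, 1999.

\bibitem{ST} W.~Strauss and K.~Tsutaya. Existence and blow up of small amplitude nonlinear waves with a negative potential. {\em Discrete Contin. Dynam. Systems}, 3:175--188, 1997.

\bibitem{Subhash} V.~Subhash. Threshold tails of black hole differential observables. arXiv:2609.36650.

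\bibitem{Szpak} N.~Szpak. Weighted-$L^\infty$ and pointwise space-time decay estimates for wave equations with potentials and initial data of low regularity. arXiv:0708.1185.

\bibitem{Teschl} G.~Teschl. {\em Mathematical Methods in Quantum Mechanics}. American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
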